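\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\bt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
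\newcommand{\bv}{\bm{\varphi}}
\newcommand{\bp}{\bm{\phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\fa}{\mathfrak{a}}
\allowdisplaybreaks

\begin{document}

\title{Low Mach number limit of the Navier--Stokes--Fourier system\\ on domains with tiny or critical holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes--Fourier system with Mach number $\ve^m$ in a domain with holes of size $\ve^\alpha$ at mutual distance $\ve$. For all $\alpha\ge3$, $m>\frac32$ and ill-prepared data, we prove global-in-time convergence, along subsequences, to a weak solution of the Oberbeck--Boussinesq system, with a Brinkman term if $\alpha=3$. For well-prepared data the limit is the strong solution as long as the latter exists. Convergence was previously known for well-prepared data and $3<\alpha<m$. The main tool is a family of test functions, cut off around each hole at a radius that moves with the density.
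\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous, heat-conducting gas moving slowly through a three-dimensional container with many small obstacles. The Mach number is $\mathrm{Ma}=\ve^m$, the Froude number is $\ve^{m/2}$, and the obstacles have size $\ve^\alpha$ and mutual distance $\ve$. We ask for which $\alpha$, $m$ and initial data the limit $\ve\to0$ can be identified, and on which time interval.

Without obstacles, the low Mach number limit of weak solutions goes back to Lions and Masmoudi \cite{LM1}. For heat-conducting fluids, Feireisl and Novotn\'y \cite{FN} obtained the Oberbeck--Boussinesq system. For incompressible fluids, Allaire \cite{All} showed that the holes disappear in the limit if $\alpha>3$ and produce a Brinkman friction if $\alpha=3$; see \cite{FNN} for the evolutionary problem. For compressible flows at a fixed Mach number, the evolutionary results on tiny holes require a pressure growing like $\vr^\gamma$ with $\gamma>3$, see Oschmann and Pokorn\'y \cite{OP} and the recent paper \cite{OW}. The monatomic gas considered here has $\gamma=\frac53$.

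The two limits have been combined for barotropic fluids. Bella and Oschmann \cite{BO} treated stationary flows with critical holes. Bella, Feireisl and Oschmann \cite{BFO} treated evolutionary flows with $\alpha>3$ under the condition $\mathrm{Ma}^{2/\gamma}\lesssim\ve^\alpha$, which for $\gamma=\frac53$ means $m\ge\frac56\alpha$. Bella, Lemming, Marziani and Oschmann \cite{BLMO} derived Brinkman's law in the evolutionary case. For $\gamma=\frac53$ and $\ve^{-3}$ holes of size $\ve^3$, their bound on the gradients of the test functions requires $m>\frac{13}6$. The full Navier--Stokes--Fourier system was studied by Basari\'c and Chaudhuri \cite{BC}, whose theorem is our starting point; they assume $3<\alpha<m$. In \cite{BC,BFO,BLMO} the data are well prepared and the global limit is a dissipative solution. Its Reynolds defect is shown to vanish only while a strong solution exists.

We improve the theorem of \cite{BC} in four respects.
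\begin{itemize}
\item The condition $m>\alpha$ is replaced by $m>\frac32$, whatever the size of the holes.
\item The critical size $\alpha=3$ is included.
\item The data may be ill prepared, a case left open in \cite{BC}.
\item The limit is a weak solution on the whole time interval, with no defect measure.
\end{itemize}

The first point needs a new argument. Cutting off a test function at radius $r$ around a hole creates the error $r^{-1}\int_{B_r}\vr|\vu|^2$, and the viscous term forces $r\lesssim\ve^3$ on average. The energy bounds the error by $\mathrm{Ma}^{6/5}r^{-4/5}$ times the dissipation, which would give $m>2$. The factor improves to $\mathrm{Ma}\,r^{-1/2}$ as long as the ball contains a mass of order $r^3$. We therefore enlarge the radius whenever mass accumulates near the hole. The continuity equation controls the speed of the radius, and a weighted pressure estimate shows that enlargements are rare.

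Several other ingredients are borrowed. The uniform bounds follow \cite{FN,BC}. Radial multipliers were used to estimate the pressure of steady flows in \cite{FGS}, and testing with an inverse divergence of a function of the density is due to Lions \cite{Lio}. The Brinkman term is identified by a non-periodic variant of unfolding at the scale of the holes \cite{CDGO}. The acoustic waves are handled by the local method of Lions and Masmoudi \cite{LM2}.

\subsection{Primitive system}
Put $\delta=\ve^m$. The density $\vr$, the velocity $\vu$ and the temperature $\vt$ satisfy
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\delta^{-2}\nabla p&=\Div\vS+\delta^{-1}\vr\nabla G,\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa(\vt)}{\vt}\nabla\vt\Big)&=\frac{\delta^2}{\vt}\vS:\nabla\vu+\frac{\kappa(\vt)}{\vt^2}|\nabla\vt|^2
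\end{aligned}
\end{equation}
in $(0,T)\times\Omega_\ve$, with $\vu=0$ and $\nabla\vt\cdot\mathbf n=0$ on $\partial\Omega_\ve$. Here $T>0$ is arbitrary, $G\in W^{1,\infty}(\Omega)$ has zero mean, and
\[
\vS=\vS(\vt,\nabla\vu)=\mu(\vt)\big(\nabla\vu+\nabla^\top\vu-\tfrac23\Div\vu\,\mathbb I\big)+\eta(\vt)\Div\vu\,\mathbb I .
\]

\subsection{Perforated domain}
Let $\Omega\subset\R^3$ be a bounded $C^{2,\nu}$ domain. Let $K\subset B(0,1)$ be the closure of a $C^{2,\nu}$ domain, with connected complement. We set
\[
\Omega_\ve=\Omega\setminus\bigcup_{n=1}^{N}(x_n+\ve^\alpha K).
\]
The points $x_n$ and their number $N$ depend on $\ve$. We assume only that the cells $D_n=B(x_n,\ve/2)$ are disjoint and contained in $\Omega$. Thus $N\lesssim\ve^{-3}$, and the density of holes
\[
\beta_\ve=\ve^3\sum_n|D_n|^{-1}\one_{D_n}
\]
is bounded in $L^\infty(\Omega)$.

\subsection{Constitutive relations}
As in \cite{FN,BC}, with $Z=\vr/\vt^{3/2}$ and $a>0$,
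\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\]
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\[
0<\frac{\frac53P-ZP'}{Z}\le c,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\qquad \mathcal S'=-\frac32\,\frac{\frac53P-ZP'}{Z^2}.
\]
The transport coefficients are $C^1$, with $\mu\simeq1+\vt$, $0\le\eta\lesssim1+\vt$ and $\kappa\simeq1+\vt^3$. These hypotheses give Gibbs' relation $\vt Ds=De+pD(1/\vr)$ and
\begin{equation}\label{thermo}
\begin{gathered}
\vr^{5/3}+\vt^4\lesssim p\simeq\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad \partial_\vr p>0,\qquad 0<\partial_\vt p\lesssim\vr+\vt^3,\\
\vr|s|\lesssim\vr(1+|\log\vr|+|\log\vt|)+\vt^3 .
\end{gathered}
\end{equation}

\subsection{Initial data}
Fix constants $\br,\bt>0$. We write $\overline p$, $\overline s$, $p_\vr$, $p_\vt$, $s_\vr$, $s_\vt$ for the values of $p$, $s$ and their partial derivatives at $(\br,\bt)$. The data are
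\[
\vr_{0,\ve}=\br+\delta\vr^{(1)}_{0,\ve},\qquad \vu_{0,\ve},\qquad \vt_{0,\ve}=\bt+\delta\vt^{(1)}_{0,\ve},
\]
where, after extension by zero to the holes,
\begin{equation}\label{data}
\int_\Omega\vr^{(1)}_{0,\ve}=\int_\Omega\vt^{(1)}_{0,\ve}=0,\qquad
[\vr^{(1)}_{0,\ve},\vu_{0,\ve},\vt^{(1)}_{0,\ve}]\overset{*}{\rightharpoonup}[\vr^{(1)}_0,\vu_0,\vt^{(1)}_0]\quad\text{in }L^\infty(\Omega).
\end{equation}
Let $\mathbf H$ be the Helmholtz projection in $\Omega$. The data are \emph{well prepared} if, in addition, the convergence in \eqref{data} is strong in $L^2(\Omega)$ and
\begin{equation}\label{well}
\vu_0=\mathbf H\vu_0,\qquad p_\vr\vr^{(1)}_0+p_\vt\vt^{(1)}_0=\br G .
\end{equation}

\subsection{Target system}
Let $X$ be the space of solenoidal $\vv\in L^6(\R^3;\R^3)$ with $\nabla\vv\in L^2$. If $\alpha=3$, let $\vw^k$ minimize $\int|\nabla\vv|^2$ among the $\vv\in X$ equal to $\mathbf e_k$ on $K$. If $\alpha>3$, put $\vw^k=0$. The resistance matrix is
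\[
\mathbb M_{jk}=\int_{\R^3}\nabla\vw^j:\nabla\vw^k .
\]
It is positive definite for $\alpha=3$ and zero for $\alpha>3$. Set
\[
\mu_0=\mu(\bt),\qquad\kappa_0=\kappa(\bt),\qquad A=\frac{p_\vt}{p_\vr},\qquad c_p=\bt\,(s_\vt-As_\vr).
\]
Gibbs' relation gives $s_\vr=-p_\vt/\br^2$ and $s_\vt>0$, so $c_p>0$. Given a weak-$*$ limit $\beta$ of $\beta_\ve$, the target system is
\begin{equation}\label{OB}
\begin{aligned}
\br(\partial_t\vU+\vU\cdot\nabla\vU)+\nabla\Pi-\mu_0\Delta\vU+\mu_0\beta\,\mathbb M\vU&=-A\Theta\nabla G,\qquad\Div\vU=0,\\
\br c_p(\partial_t\Theta+\vU\cdot\nabla\Theta)-\kappa_0\Delta\Theta&=\bt A\,\vU\cdot\nabla G,
\end{aligned}
\end{equation}
with $\vU=0$ and $\nabla\Theta\cdot\mathbf n=0$ on $\partial\Omega$. Its initial data are
\begin{equation}\label{OBdata}
\vU_0=\mathbf H\vu_0,\qquad\Theta_0=\frac{\bt}{c_p}\Big(s_\vr\vr^{(1)}_0+s_\vt\vt^{(1)}_0+\frac A{\br}G\Big).
\end{equation}
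Under \eqref{well} they reduce to $[\vu_0,\vt^{(1)}_0]$.

\subsection{Notation}
Constants in $\lesssim$ and $\simeq$ do not depend on $\ve$, $n$ or $t$, and $\ve$ is always small enough. We abbreviate $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$ and $L^pL^q=L^p(0,T;L^q(\Omega))$, and similarly for Sobolev spaces. The symbol $\iint$ denotes integration over $(0,T)\times\Omega$. In the cell $D_n$ we write $z=x-x_n$. We fix a radial $\zeta\in C_c^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,\frac12)$. Finally,
\[
b=\ve^3,\quad\ell=\ve^2,\quad\lambda=|\log\ve|,\quad\omega=\frac{\delta^2}b=\ve^{2m-3},\quad\gamma_0=\tfrac12\min\{1,m-\tfrac32\},\quad B_n=B(x_n,\ell).
\]
Note that $Nb\lesssim1$ and $\ell^3=b^2$, and that $\omega$ is a positive power of $\ve$ when $m>\frac32$.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{S2} contains the definitions and the main result, Theorem \ref{main}.
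\item Section \ref{S3} collects the bounds that follow from the energy.
\item Section \ref{S4} introduces the moving radii and proves two pressure estimates near the holes.
\item Section \ref{S5} transfers the equations to $\Omega$, and Section \ref{S6} passes to the limit.
\item Section \ref{S7} identifies the limit with the strong solution and completes the proof.
\end{itemize}

\section{Concepts of solution and main result}\label{S2}

\subsection{Weak solution of the primitive system}
We use the solutions considered in \cite{BC}, which exist by \cite[Theorem 3.1]{FN}.

\begin{definition}\label{defNSF}
A \emph{weak solution} of \eqref{NSF} is a triple with $\vr\ge0$, $\vt>0$,
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^{5/3}(\Omega_\ve)),\quad\vr\vu\in C_{\rm weak}([0,T];L^{5/4}(\Omega_\ve)),\quad\vu\in L^2(0,T;W_0^{1,2}(\Omega_\ve)),\\
\vt\in L^\infty(0,T;L^4(\Omega_\ve)),\qquad\vt,\log\vt\in L^2(0,T;W^{1,2}(\Omega_\ve)),
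\end{gather*}
such that $\vr$ and $\vr\vu$ take the prescribed initial values and the following holds.
\begin{itemize}
\item[(i)] For $g(\vr)=\vr$ and for every $g\in C^1[0,\infty)$ with $g'\in C_c[0,\infty)$, all $\tau\in[0,T]$ and $\phi\in C^1([0,T]\times\overline\Omega_\ve)$,
\begin{equation}\label{cont}
\Big[\int_{\Omega_\ve}g(\vr)\phi\Big]_0^\tau=\int_0^\tau\!\!\int_{\Omega_\ve}g(\vr)(\partial_t\phi+\vu\cdot\nabla\phi)+\big(g(\vr)-\vr g'(\vr)\big)\phi\Div\vu .
\end{equation}
\item[(ii)] For all $\tau\in[0,T]$ and $\bv\in C^1([0,T]\times\overline\Omega_\ve;\R^3)$ vanishing on $\partial\Omega_\ve$,
\begin{equation}\label{mom}
\Big[\int_{\Omega_\ve}\vr\vu\cdot\bv\Big]_0^\tau=\int_0^\tau\!\!\int_{\Omega_\ve}\vr\vu\cdot\partial_t\bv+(\vr\vu\otimes\vu-\vS):\nabla\bv+\frac{p}{\delta^2}\Div\bv+\frac{\vr}{\delta}\nabla G\cdot\bv .
\end{equation}
\item[(iii)] There is a measure $\sigma_\ve\ge\frac{\delta^2}\vt\vS:\nabla\vu+\frac{\kappa}{\vt^2}|\nabla\vt|^2$ on $[0,T]\times\overline\Omega_\ve$ such that, for all $\phi\in C^1_c([0,T)\times\overline\Omega_\ve)$,
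\begin{equation}\label{ent}
-\int_{\Omega_\ve}\vr_{0,\ve}s(\vr_{0,\ve},\vt_{0,\ve})\phi(0)=\int_0^T\!\!\int_{\Omega_\ve}\Big(\vr s(\partial_t\phi+\vu\cdot\nabla\phi)-\frac\kappa\vt\nabla\vt\cdot\nabla\phi\Big)+\langle\sigma_\ve,\phi\rangle .
\end{equation}
\item[(iv)] The energy $\int_{\Omega_\ve}(\frac{\delta^2}2\vr|\vu|^2+\vr e-\delta\vr G)$ equals its initial value for a.e.\ time.
\end{itemize}
\end{definition}

\begin{remark}\label{admissible}
By cut-off and mollification, \eqref{mom} extends to Lipschitz fields vanishing on $\partial\Omega_\ve$. By mollification, it also extends to fields with compact support in $[0,T]\times\Omega_\ve$ such that $\bv$ and $\Div\bv$ are bounded, $\nabla\bv\in L^\infty L^{15}$ and $\partial_t\bv\in L^2L^6$. We call both kinds of field \emph{admissible}.
\end{remark}

\subsection{Solutions of the target system}
Put
\begin{gather*}
\fa(\vU,\bv)=\int_\Omega\nabla\vU:\nabla\bv+\beta\,\mathbb M\vU\cdot\bv,\\
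E(\vU,\Theta)=\int_\Omega\frac{\br}2|\vU|^2+\frac{\br c_p}{2\bt}\Theta^2,\qquad
D(\vU,\Theta)=\mu_0\fa(\vU,\vU)+\frac{\kappa_0}{\bt}\|\nabla\Theta\|_2^2 .
\end{gather*}

\begin{definition}
A \emph{weak solution} of \eqref{OB}, \eqref{OBdata} is a pair $\vU\in L^\infty L^2\cap L^2W^{1,2}_0$, $\Theta\in L^\infty L^2\cap L^2W^{1,2}$ with $\Div\vU=0$ and
\begin{align}
\iint\big(\br\vU\cdot\partial_t\bv+\br\vU\otimes\vU:\nabla\bv-A\Theta\nabla G\cdot\bv\big)-\mu_0\int_0^T\fa(\vU,\bv)&=-\br\int_\Omega\vU_0\cdot\bv(0),\label{W1}\\
\iint\big(\br c_p\Theta(\partial_t\phi+\vU\cdot\nabla\phi)-\kappa_0\nabla\Theta\cdot\nabla\phi+\bt A\phi\,\vU\cdot\nabla G\big)&=-\br c_p\int_\Omega\Theta_0\phi(0)\label{W2}
\end{align}
for all solenoidal $\bv\in C_c^\infty([0,T)\times\Omega;\R^3)$ and all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$. It has \emph{finite energy} if
\begin{equation}\label{EI}
E(\vU,\Theta)(\tau)+\int_0^\tau D(\vU,\Theta)\le E(\vU_0,\Theta_0)\qquad\text{for a.e.\ }\tau .
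\end{equation}
A \emph{strong solution} on $(0,T^*)$ is a weak solution on that interval which belongs to $W^{1,2}(0,T^*;L^2)\cap L^2(0,T^*;W^{2,2})$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{main}
Let
\[
\alpha\ge3,\qquad m>\frac32 .
\]
Let $[\vr_\ve,\vu_\ve,\vt_\ve]$ be weak solutions of \eqref{NSF} with data satisfying \eqref{data}. Extend $\vr_\ve$ and $\vu_\ve$ by zero, and let $\Theta_\ve$ be the extension of $(\vt_\ve-\bt)/\delta$ described in Section \ref{ext}.
\begin{itemize}
\item[(a)] Every sequence $\ve\to0$ has a subsequence along which $\beta_\ve\overset*\rightharpoonup\beta$ in $L^\infty(\Omega)$ and
\[
\vr_\ve\to\br\ \text{ in }L^\infty L^{5/3},\qquad\vu_\ve\rightharpoonup\vU\ \text{ in }L^2W_0^{1,2},\qquad\Theta_\ve\rightharpoonup\Theta\ \text{ in }L^2W^{1,2},
\]
where $[\vU,\Theta]$ is a weak solution of \eqref{OB}, \eqref{OBdata} on $(0,T)$.
\item[(b)] If the data are well prepared, this solution has finite energy.
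\item[(c)] If the data are well prepared and \eqref{OB}, \eqref{OBdata} has a strong solution on $(0,T^*)$, $T^*\le T$, then $[\vU,\Theta]$ coincides with it there, and $[\vu_\ve,\Theta_\ve]\to[\vU,\Theta]$ strongly in $L^2((0,T^*)\times\Omega)$. No subsequence is needed in this statement if $\alpha>3$ or if $\beta_\ve$ converges weakly-$*$.
\end{itemize}
\end{theorem}

\begin{remark}
For $3<\alpha<m$, part (c) contains the main theorem of \cite{BC}. The condition $m>\alpha$, described there as necessary, is thus tied to the test functions of that paper and is not needed for convergence.
\end{remark}

\begin{remark}
Two questions are not settled here. For ill-prepared data we do not prove \eqref{EI}, so we do not identify the limit with the strong solution. We also prove nothing for $m\le\frac32$. A formal argument suggests that $\frac32$ is the true threshold when $\alpha=3$. The Stokes flow past a hole needs pressure variations of both signs and of size $\ve^{-3}$, whereas $(p-\overline p)/\delta^2\ge-\overline p\,\ve^{-2m}$.
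\end{remark}

From now on the hypotheses of Theorem \ref{main} are in force, and we drop the index $\ve$ from $\vr,\vu,\vt$.

\section{Preparation}\label{S3}

\subsection{Extension of functions}\label{ext}
Define
\[
\vr^{(1)}=\frac{\vr-\br}\delta,\qquad\vt^{(1)}=\frac{\vt-\bt}\delta,\qquad p^{(1)}=\frac{p-\overline p}\delta,\qquad\Sigma_\ve=\frac{\vr(s-\overline s)}\delta .
\]
Every expression built from the solution, such as these or $\vt-\bt$, is extended by zero to the holes. The only exception is $\Theta_\ve=E_\ve\vt^{(1)}$. Here $E_\ve:W^{1,2}(\Omega_\ve)\to W^{1,2}(\Omega)$ is the extension operator of Lu and Pokorn\'y \cite{LP}, which satisfies
\begin{equation}\label{extension}
\|E_\ve f\|_2\lesssim\|f\|_{L^2(\Omega_\ve)},\qquad\|\nabla E_\ve f\|_2\lesssim\|\nabla f\|_{L^2(\Omega_\ve)} .
\end{equation}
(Near each hole one subtracts the mean, applies a rescaled fixed extension, and adds the mean back.)

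If $\langle f\rangle_n$ is the mean of $f$ over $D_n$, then by scaling and Jensen's inequality
\begin{equation}\label{cell}
\|f-\langle f\rangle_n\|_{L^6(D_n)}\lesssim\|\nabla f\|_{L^2(D_n)},\qquad|\langle f\rangle_n|^q\lesssim b^{-1}\|f\|^q_{L^q(D_n)} .
\end{equation}
In particular, for every fixed $C$,
\begin{equation}\label{small}
\|f\|_{L^6(B(x_n,Cb))}\lesssim\|f\|_{W^{1,2}(D_n)} .
\end{equation}

\subsection{Essential and residual parts}
As in \cite{FN}, $[f]_\ess$ is $f$ multiplied by the indicator function of the set where $\br/2<\vr<2\br$ and $\bt/2<\vt<2\bt$, and $[f]_\res=f\one_{\Omega_\ve}-[f]_\ess$. We also put $\vr_*=(\vr-2\br)_+$, so that $\vr\le2\br+\vr_*$.

\subsection{Uniform bounds}

\begin{lemma}\label{bounds}
We have
\begin{gather}
\esssup_t\int_\Omega\vr|\vu|^2+\big[|\vr^{(1)}|^2+|\vt^{(1)}|^2\big]_\ess+\delta^{-2}\big[1+\vr^{5/3}+\vt^4+\vr|s|\big]_\res\lesssim1,\label{B1}\\
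\|\vu\|_{L^2W^{1,2}}+\|\Theta_\ve\|_{L^\infty L^2\cap L^2W^{1,2}}+\delta^{-2}\sigma_\ve([0,T)\times\overline\Omega_\ve)\lesssim1,\label{B2}\\
\big\|[\Sigma_\ve]_\res\big\|_{L^2L^{6/5}}+\big\|[\kappa\vt^{-1}\nabla\vt^{(1)}]_\res\big\|_{L^2L^1}\to0,\label{B3}\\
\big\|p^{(1)}-p_\vr\vr^{(1)}-p_\vt\vt^{(1)}\big\|_{L^\infty L^1}+\big\|\Sigma_\ve-\br(s_\vr\vr^{(1)}+s_\vt\vt^{(1)})\big\|_{L^\infty L^1}\lesssim\delta .\label{B4}
\end{gather}
\end{lemma}

\begin{proof}
Let $H=\vr(e-\bt s)$ and $\mathcal H=H(\vr,\vt)-(\vr-\br)\partial_\vr H(\br,\bt)-H(\br,\bt)$. The balances of mass, entropy and energy give, for a.e.\ $\tau$,
\begin{equation}\label{balance}
\mathcal E_\ve(\tau)+\frac{\bt}{\delta^2}\sigma_\ve([0,\tau]\times\overline\Omega_\ve)=\mathcal E_\ve(0),\qquad
\mathcal E_\ve=\int_{\Omega_\ve}\frac12\vr|\vu|^2+\frac{\mathcal H}{\delta^2}-\vr^{(1)}G .
\end{equation}
By \cite[Lemma 5.1]{FN}, $\mathcal H\simeq|\vr-\br|^2+|\vt-\bt|^2$ on the essential set and $\mathcal H\gtrsim1+\vr e+\vr|s|$ on the residual set. Hence $\mathcal E_\ve(0)\lesssim1$ and the term $\vr^{(1)}G$ can be absorbed. This gives \eqref{B1} and the bound on $\sigma_\ve$. The latter bounds $\sqrt\kappa\,\vt^{-1}\nabla\vt^{(1)}$ in $L^2L^2$ and, by Korn's identity for zero boundary values, also $\nabla\vu$. Together with \eqref{extension} we get \eqref{B2}.

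Since $\|[\sqrt\kappa]_\res\|_2\lesssim\delta$, the second term in \eqref{B3} is $O(\delta)$. The function $E_\ve\log(\vt/\bt)$ has its gradient bounded in $L^2L^2$, and it is bounded by $\log2$ on half of $\Omega$ at least. So it is bounded in $L^2L^6$. By \eqref{thermo} and \eqref{B1},
\[
\|[\vr(s-\overline s)]_\res\|_{6/5}\lesssim\delta^{5/3}+\|[\vr]_\res\|_{3/2}\|\log(\vt/\bt)\|_6\lesssim\delta^{5/3}+\delta^{4/3}\|\log(\vt/\bt)\|_6,
\]
which proves \eqref{B3}. Finally, \eqref{B4} follows from Taylor's formula on the essential set and from \eqref{B1} on the residual set.
\end{proof}

It follows that $\vr^{(1)}$ is bounded in $L^\infty L^{5/3}$, that $\vr\vu$ is bounded in $L^\infty L^{5/4}$, and that
\begin{equation}\label{B5}
\int_\Omega\vr_*^{5/3}+\int_\Omega|\vt-\bt|^4\lesssim\delta^2,\qquad
|\vS(\vt,\nabla\vu)-\vS(\bt,\nabla\vu)|\lesssim|\vt-\bt||\nabla\vu| .
\end{equation}
By weak continuity, the bounds on $\vr_*$ and $\vr\vu$ hold at every time.

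We fix a subsequence along which $\beta_\ve$, $\vu$, $\Theta_\ve$, $\vr^{(1)}$ converge weakly (or weakly-$*$) to $\beta$, $\vU$, $\Theta$, $\mathcal R$. Then $\vr\to\br$ in $L^\infty L^{5/3}$, $\vr\vu\rightharpoonup\br\vU$ and $\sqrt\vr\vu\rightharpoonup\sqrt{\br}\,\vU\in L^\infty L^2$. The holes and the residual set have vanishing measure, so $\vt^{(1)}\rightharpoonup\Theta$ and
\begin{equation}\label{Sigma}
[\Sigma_\ve]_\ess\overset*\rightharpoonup\Sigma:=\br(s_\vr\mathcal R+s_\vt\Theta)\quad\text{in }L^\infty L^2 .
\end{equation}

\section{Estimates near the holes}\label{S4}

In this section $R\ge2$ is a fixed number, large enough in terms of $K$. Constants may depend on $R$.

\subsection{Moving radii}
Define
\[
F_n(t,r)=\int_{D_n}\frac{\vr(t,x)\,\zeta(2z/\ve)}{(r^2+|z|^2)^{3/2}}\,dx,\qquad
r_n(t)=\min\big\{r\ge Rb:\ F_n(t,r)\le\lambda^2(r/b)^3\big\}.
\]
We associate with $r_n$ the quantities
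\begin{gather*}
M_n=\lambda^2\Big(\frac{r_n}b\Big)^3,\qquad d_n=(r_n^2+|z|^2)^{1/2},\qquad h_n=\frac1{d_n}\min\Big\{1,\frac{\ell^2}{|z|^2}\Big\},\\
k_n=\int_{D_n}\vr|\vu|^2h_n,\qquad J_n=\int_{B_n}\vr|\vu|d_n^{-2},\qquad\xi_n=\Big(2-\frac{r_n}{Rb}\Big)_+ .
\end{gather*}
The switch $\xi_n(t)$ equals $1$ if $r_n=Rb$ and $0$ if $r_n\ge2Rb$, and $|\dot\xi_n|\lesssim|\dot r_n|/r_n$.

\begin{lemma}\label{radii}
The functions $r_n$ are Lipschitz, $Rb\le r_n\le b^{3/4}$, and for a.e.\ $t$
\begin{gather}
\int_{D_n}\vr d_n^{-3}\lesssim M_n,\qquad\int_{D_n}\vr d_n^{-3}\ge M_n\quad\text{if }r_n>Rb,\label{R1}\\
\|\vr h_n\|_{L^{3/2}(D_n)}\lesssim\ve^{\gamma_0},\qquad\sum_nk_n\lesssim\ve^{\gamma_0}\|\vu\|_{W^{1,2}(\Omega)}^2,\label{R2}\\
J_n\lesssim(M_nk_n)^{1/2},\qquad r_n|\dot r_n|J_n\lesssim k_n .\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{B5} and H\"older's inequality, $F_n(t,r)\lesssim\lambda+\delta^{6/5}r^{-9/5}$ for $r\ge b$. At $r=b^{3/4}$ this is $O(b^{-3/4})$, while $\lambda^2(r/b)^3=\lambda^2b^{-3/4}$. Hence $r_n\le b^{3/4}<\ell$. Moreover $\int_{D_n}\vr\lesssim\ve^3+(\delta\ve)^{6/5}\lesssim\ve^3$, so the region where $\zeta(2z/\ve)<1$ contributes $O(1)$ to $\int_{D_n}\vr d_n^{-3}$. Since $F_n(t,r_n)\le M_n$, with equality if $r_n>Rb$, we obtain \eqref{R1}.

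The key bound interpolates between the local mass and the energy:
\[
\|\vr_*d_n^{-1}\|_{L^{3/2}(D_n)}\le\Big(\int_{D_n}\vr d_n^{-6}\Big)^{1/6}\Big(\int_\Omega\vr_*^{5/3}\Big)^{1/2}\lesssim\Big(\frac{M_n}{r_n^3}\Big)^{1/6}\delta=\lambda^{1/3}\omega^{1/2}.
\]
On $D_n$ the norms of $h_n$ in $L^1$, $L^{3/2}$ and $L^{5/2}$ are $O(\lambda\ell^2)$, $O(\ell)$ and $O(1)$, respectively. The first part of \eqref{R2} follows. Splitting off the mean of $\vu$ and using \eqref{cell}, we find
\[
k_n\lesssim\ve^{\gamma_0}\|\nabla\vu\|^2_{L^2(D_n)}+\big(\lambda\ell^2+\|\vr_*\|_{L^{5/3}(D_n)}\big)|\langle\vu\rangle_n|^2 .
\]
By \eqref{cell} and H\"older's inequality in $n$, the last terms sum to at most a constant times
\[
\lambda\ell^2b^{-1}\|\vu\|_2^2+\delta^{6/5}b^{-2/5}\|\vu\|_5^2\lesssim(\lambda\ve+\ve^{3/5})\|\vu\|^2_{W^{1,2}(\Omega)} .
\]
This proves \eqref{R2}.

The first part of \eqref{R3} follows from \eqref{R1} and the Cauchy--Schwarz inequality, since $h_n=d_n^{-1}$ on $B_n$. For fixed $\ve$, \eqref{cont} shows that $F_n$ and $\partial_rF_n$ are Lipschitz in $t$, uniformly for $r\ge Rb$. Also $\partial_rF_n\le0$, whereas $\lambda^2(r/b)^3$ has a derivative bounded from below. Thus $r_n$ is Lipschitz. Its derivative vanishes a.e.\ on $\{r_n=Rb\}$. Elsewhere we differentiate $F_n(t,r_n)=M_n$ and use $d_n^{-5}\le r_n^{-4}h_n$:
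\[
3M_n\frac{|\dot r_n|}{r_n}\le|\partial_tF_n(t,r_n)|\lesssim\int_{D_n}\vr|\vu|d_n^{-4}\lesssim M_n^{1/2}r_n^{-2}k_n^{1/2}.
\]
Multiplying by $r_n^2J_n/M_n$ completes the proof.
\end{proof}

The errors caused by a field $\bp$ in the momentum equation are measured by
\[
\mathcal N(\bp)=\iint\big(\vr|\vu||\partial_t\bp|+\vr|\vu|^2|\nabla\bp|\big)+\|(\vt-\bt)\nabla\bp\|_{L^2L^2}+\sup_t\|\bp\|_5 .
\]
If $\bp$ is admissible, then $\int_{\Omega_\ve}\Div\bp=0$, and \eqref{mom} multiplied by $\omega$ gives
\begin{equation}\label{press}
\frac1b\Big|\iint p\Div\bp\Big|=\frac1b\Big|\iint(p-\overline p)\Div\bp\Big|\lesssim\omega\big(\mathcal N(\bp)+\|\nabla\bp\|_{L^2L^2}\big)+\frac\delta b\sup_t\|\bp\|_{5/2}.
\end{equation}

\begin{lemma}\label{control}
Let $\bp=\sum_n\bp_n$, where $\bp_n$ is supported in $B_n$ and
\begin{equation}\label{controlled}
|\bp_n|+d_n|\nabla\bp_n|\le L\frac{r_n^2}{d_n^2},\qquad|\partial_t\bp_n|\le L\Big(1+\frac{|\dot r_n|}{r_n}\Big)\frac{r_n^2}{d_n^2}.
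\end{equation}
Then $\mathcal N(\bp)\lesssim L\ve^{\gamma_0}$ and $\sup_t\|\bp\|_{5/2}\lesssim Lb^{1/2}$.
\end{lemma}

\begin{proof}
For $q>\frac32$, the function $\sum_nr_n^2d_n^{-2}\one_{B_n}$ has $L^q$ norm at most $C(\sum_nr_n^3)^{1/q}\lesssim b^{5/(4q)}$. This bounds $\|\bp\|_5$, $\|\bp\|_{5/2}$ and the part of the $\partial_t\bp$ term without $\dot r_n$. The part with $\dot r_n$ and the convective term are at most $CL\int_0^T\sum_nk_n$, by \eqref{R3} and $|\nabla\bp_n|\le Lh_n$. Now use \eqref{R2}. Finally $\|\nabla\bp\|_3\lesssim LN^{1/3}\lesssim L/\ve$, so
\begin{equation}\label{tempterm}
\|(\vt-\bt)\nabla\bp\|_{L^2L^2}\le\delta\|\Theta_\ve\|_{L^2L^6}\|\nabla\bp\|_{L^\infty L^3}\lesssim L\ve^{1/2}.\qedhere
\end{equation}
\end{proof}

\subsection{The enlarged balls have small capacity}

\begin{proposition}\label{rare}
We have $\displaystyle\int_0^T\sum_nr_n\one_{\{r_n>Rb\}}\,dt\lesssim\lambda^{-5/3}$.
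\end{proposition}

\begin{proof}
We need a multiplier that vanishes on the hole and has positive divergence up to its boundary. On a bounded $C^{2,\nu}$ domain, the problem $\Div\vv=f$ with zero boundary values has a $C^{1,\nu}$ solution for every $f\in C^{0,\nu}$ of zero mean \cite[Theorem 9.2]{CDK}. Use this on $B(0,1)\setminus K$ to correct a cut-off of the identity map. We obtain a Lipschitz field $\mathbf Y$ on $\R^3$ with $\mathbf Y(y)=y$ on $K$, $\mathbf Y=0$ outside $B(0,1)$, and $\Div\mathbf Y=-3|K|/|B(0,1)\setminus K|$ in between. Set
\[
\mathbf Z=z-\ve^\alpha\mathbf Y(z/\ve^\alpha),\qquad f_n=d_n^{-3}\Big(1+\log\frac{d_n}{r_n}\Big),\qquad\bp_n=b^2\zeta(z/\ell)f_n\mathbf Z .
\]
A direct computation gives
\[
\Div(f_nz)=\Big(3r_n^2\Big(1+\log\frac{d_n}{r_n}\Big)+|z|^2\Big)d_n^{-5}\ge d_n^{-3}.
\]
On $\{|z|<\ve^\alpha\}$ we have $|\ve^\alpha\mathbf Y\cdot\nabla f_n|\le C(K)\,\ve^{2\alpha}r_n^{-5}\le C(K)R^{-2}r_n^{-3}$. Since $\Div\mathbf Y\le0$ outside $K$, for large $R$ we get $\Div(f_n\mathbf Z)\ge\frac12d_n^{-3}$ in the fluid. As $b^2=\ell^3$,
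\[
\Div\bp_n\ge\tfrac12b^2\zeta(z/\ell)d_n^{-3}-C\lambda\one_{B_n}\quad\text{in }\Omega_\ve .
\]

The field $\bp=\sum_n\bp_n$ is admissible and satisfies \eqref{controlled} with $L\simeq\lambda$. Moreover $\|\nabla\bp\|_2^2\lesssim\lambda^2\sum_nb^4r_n^{-3}\lesssim\lambda^2$. By Lemma \ref{control}, the right-hand side of \eqref{press} is $O(\lambda\omega^{1/2})$. Also $\sum_n\int_{B_n}p\lesssim N\ell^3+\delta^2\lesssim b$. Since $p\gtrsim\vr^{5/3}$, we conclude that
\[
b\int_0^T\sum_n\int_{\{|z|<\ell/2\}}\vr^{5/3}d_n^{-3}\lesssim\lambda .
\]
By \eqref{B5}, the remaining parts of the cells contribute at most $C(Nb\lambda+b\ell^{-3}\delta^2)\lesssim\lambda$. So the same bound holds with $D_n$ as the domain of integration.

If $r_n>Rb$, then \eqref{R1}, H\"older's inequality and $\int_{D_n}d_n^{-3}\lesssim\lambda$ give
\[
\lambda^{10/3}\frac{r_n}b\le M_n^{5/3}\lesssim\lambda^{2/3}\int_{D_n}\vr^{5/3}d_n^{-3}.
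\]
Multiply by $b$, sum over these $n$ and integrate in time.
\end{proof}

\subsection{Incompressibility at the scale of the holes}
To recover the Stokes drag, we must know that the flow is incompressible within distance $b$ of the holes. These regions have total volume $O(b^2)$, so the energy gives this information only for $m>3$.

\begin{proposition}\label{local}
Let $\alpha=3$, $\chi\in C_c^\infty(\R^3\setminus K)$ and $\phi\in C^1([0,T]\times\overline\Omega)$. Then
\[
\frac1b\sum_n\int_0^T\phi(t,x_n)\int_{D_n}\chi(z/b)\Div\vu\,dx\,dt\to0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the multiplier.} Let $\mathcal O$ be a smooth bounded domain with closure in $\R^3\setminus K$ that contains $\operatorname{supp}\chi$ and $\{1\le|y|\le2\}$. Put $\mathcal O_n=x_n+b\mathcal O$. The Bogovskii operator $\mathcal B_n$ on $\mathcal O_n$ inverts the divergence on functions of zero mean, with zero boundary values. By \cite[Theorem 10.11]{FN} and scaling, for $1<q<\infty$ and compactly supported $\mathbf F$,
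\[
\|\nabla\mathcal B_nf\|_q\lesssim\|f\|_q,\qquad\|\mathcal B_nf\|_6\lesssim\|f\|_2,\qquad\|\mathcal B_n\Div\mathbf F\|_6\lesssim\|\mathbf F\|_6 .
\]
Choose $0\le\chi_1\in C_c^\infty(\mathcal O)$ equal to $1$ on $\operatorname{supp}\chi$. Choose a nondecreasing $g\in C^1$ with $g'\in C_c$ and $g(\vr)=\vr-\br$ on $[0,2\br]$. Let
\[
\bm\Xi(y)=(1-\zeta(y/2))\frac y{4\pi|y|^3},\qquad\chi_0=\Div\bm\Xi,
\]
so that $\chi_0$ is supported in $\{1\le|y|\le2\}$ and has integral $1$. Define
\begin{gather*}
g_n=\chi_1(z/b)g(\vr),\qquad c_n=b^{-3}\int g_n,\qquad\vv_n=b^{-1}\mathcal B_n\big[g_n-c_n\chi_0(z/b)\big],\\
\bp_n=\xi_n\big(\vv_n+c_n\zeta(z/\ell)\bm\Xi(z/b)\big),\qquad\bp=\sum_n\bp_n .
\end{gather*}
Then
\begin{equation}\label{div2}
\Div\bp_n=b^{-1}\xi_ng_n+O(1)\one_{B_n}.
\end{equation}
Put $e_n=\|\vu\|^2_{W^{1,2}(D_n)}$. By \eqref{cont}, $\partial_tg_n=-\Div(g_n\vu)+j_n$ with $|j_n|\lesssim(b^{-1}|\vu|+|\nabla\vu|)\one_{\mathcal O_n}$. By \eqref{small}, $\|g_n\vu\|_6+\|j_n\|_2\lesssim e_n^{1/2}$. Therefore
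\[
|\vv_n|+|c_n|\lesssim1,\qquad\|\nabla\vv_n\|_q\lesssim b^{3/q-1},\qquad\|\partial_t\vv_n\|_6\lesssim b^{-1}e_n^{1/2},\qquad|\dot c_n|\lesssim b^{-3/2}e_n^{1/2},
\]
and $\bp$ is admissible.

\emph{Step 2: $\mathcal N(\bp)\lesssim1$.} Only the times with $r_n\le2Rb$ matter. At these times $h_n\simeq1/b$ on $\mathcal O_n$, so \eqref{R2} gives $\|\vr\|_{L^{3/2}(\mathcal O_n)}\lesssim\ve^{\gamma_0}b$. The terms of $\bp_n$, $\nabla\bp_n$, $\partial_t\bp_n$ that do not contain $\partial_t\vv_n$, $\nabla\vv_n$ or $\dot c_n$ obey \eqref{controlled} with $L\simeq1$, and are estimated as in Lemma \ref{control}. For the other three we have
\begin{align*}
\int\vr|\vu||\partial_t\vv_n|&\lesssim\|\vr\|_{L^{3/2}(\mathcal O_n)}b^{-1}e_n\lesssim e_n,\\
|\dot c_n|\int_{B_n}\vr|\vu||\bm\Xi(z/b)|&\lesssim b^{1/2}e_n^{1/2}J_n\lesssim\lambda b^{1/2}(e_nk_n)^{1/2},\\
\int\vr|\vu|^2|\nabla\vv_n|&\lesssim\|\vr\|_{L^{3/2}(\mathcal O_n)}^{1-15/q}\|\vr\|_{5/3}^{15/q}\,e_n\,b^{3/q-1}\lesssim\ve^{\gamma_0-(15\gamma_0+36)/q}e_n .
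\end{align*}
Fix $q>15$ so large that the last exponent is positive. All three bounds are then summable in $n$ and integrable in time, uniformly in $\ve$. Also $\|\nabla\bp\|_3\lesssim1/\ve$, so \eqref{tempterm} applies. Thus $\mathcal N(\bp)\lesssim1$. Clearly $\|\nabla\bp\|_2\lesssim1$ and $\|\bp\|_{5/2}\lesssim b^{1/2}$.

\emph{Step 3: the density near the holes.} The right-hand side of \eqref{press} is now $O(\omega^{1/2})$. By \eqref{B1}, $\sum_n\int_{B_n}|p-\overline p|\lesssim\delta^2+\delta(N\ell^3)^{1/2}=o(b)$. So \eqref{div2} yields
\begin{equation}\label{pg}
b^{-2}\sum_n\int_0^T\xi_n\int\chi_1(z/b)(p-\overline p)g(\vr)\to0 .
\end{equation}
Let $\hat\vr=\min\{\vr,2\br\}$. By \eqref{thermo}, for some $c>0$,
\[
(p(\vr,\vt)-\overline p)g(\vr)\ge(p(\hat\vr,\vt)-\overline p)g(\vr)\ge c\,g(\vr)^2-C\big(|\vt-\bt|+|\vt-\bt|^4\big).
\]
We have $\int_{\mathcal O_n}f^4\le\|f\|_{L^6(\mathcal O_n)}^2\|f\|_4^2|\mathcal O_n|^{1/6}$. With \eqref{small} and \eqref{B5}, this gives
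\[
\int_{\mathcal O_n}|\vt-\bt|+|\vt-\bt|^4\lesssim\delta b^{5/2}\|\Theta_\ve\|_{W^{1,2}(D_n)}+\delta^3b^{1/2}\|\Theta_\ve\|^2_{W^{1,2}(D_n)} .
\]
After summation and integration in time this is $O(b^2(\delta+\omega^{3/2}))=o(b^2)$. Since $g$ is bounded, Proposition \ref{rare} allows us to drop the factor $\xi_n$ in front of $g(\vr)^2$. Hence \eqref{pg} implies
\[
\Gamma_\ve:=b^{-2}\sum_n\int_0^T\!\!\int\chi_1(z/b)g(\vr)^2\to0 .
\]

\emph{Step 4.} Test \eqref{cont} with $b^{-1}\sum_n\phi(t,x_n)\chi(z/b)$, and note that $|g-\vr g'+\br|\lesssim|g|$. The endpoint terms and the term with $\partial_t\phi$ are $O(Nb^2)$. The quantity in the statement is therefore bounded by a constant times
\[
Nb^2+\Gamma_\ve^{1/2}\Big(\sum_n\int_0^T\!\!\int_{\mathcal O_n}b^{-2}|\vu|^2+|\nabla\vu|^2\Big)^{1/2}\lesssim b+\Gamma_\ve^{1/2},
\]
where we used \eqref{small} once more.
\end{proof}

\section{Field equations on the homogenized domain}\label{S5}

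\subsection{Continuity and entropy equations}
Restrictions to $\Omega_\ve$ of functions $\phi\in C^1(\overline\Omega)$ may be used in \eqref{cont} and \eqref{ent}. We obtain
\begin{align}
\delta\frac d{dt}\int_\Omega\vr^{(1)}\phi&=\int_\Omega\vr\vu\cdot\nabla\phi,\label{F1}\\
\frac d{dt}\int_\Omega\Sigma_\ve\phi&=\int_\Omega\Big(\Sigma_\ve\vu-\frac\kappa\vt\nabla\vt^{(1)}\Big)\cdot\nabla\phi+\frac1\delta\int_{\overline\Omega_\ve}\phi\,d\sigma_\ve .\label{F2}
\end{align}
By Lemma \ref{bounds}, the right-hand side of \eqref{F2} is a measure on $(0,T)$ of mass $O(\|\phi\|_{C^1})$. From \eqref{F1} we get $\Div\vU=0$ and $\int_\Omega\mathcal R=0$.

\subsection{Momentum equation}

\begin{lemma}\label{test}
Let $\varsigma\in(0,1)$ and let $\bv\in C_c^\infty([0,T]\times\Omega;\R^3)$ be solenoidal. There are solenoidal admissible fields $\bv_\ve$ such that $\mathcal N(\bv-\bv_\ve)\to0$, $\nabla\bv_\ve$ is bounded in $L^2L^2$, and for every $\psi\in C^\infty[0,T]$
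\begin{align}
\limsup_{\ve\to0}\Big|\iint\psi\,\nabla\vu:\nabla\bv_\ve-\int_0^T\psi\,\fa(\vU,\bv)\Big|&\le C\varsigma,\label{T1}\\
\limsup_{\ve\to0}\Big|\iint\psi\,|\nabla\bv_\ve|^2-\int_0^T\psi\,\fa(\bv,\bv)\Big|&\le C\varsigma .\label{T2}
\end{align}
The constant $C$ depends on $\bv$ and $\psi$, but not on $\varsigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} There are solenoidal $\vW^k\in C_c^\infty(\R^3;\R^3)$ such that
\[
\|\nabla(\vW^k-\vw^k)\|_{L^2(\R^3)}\le\varsigma,\qquad\vW^k=\mathbf e_k\ \text{ near }\ve^{\alpha-3}K\ \text{ for small }\ve .
\]
For $\alpha>3$, take $\curl(\frac12\zeta(y/\rho)\,\mathbf e_k\times y)$ with $\rho$ small; its Dirichlet energy is $O(\rho)$. For $\alpha=3$, subtract this field with $\rho=2$ from $\vw^k$. Then use that solenoidal fields in $C_c^\infty(\R^3\setminus K)$ are dense in $X_0=\{\vv\in X:\vv=0\text{ on }K\}$ \cite[Section III.5]{Gal}. We apply Section \ref{S4} with $R$ so large that $\operatorname{supp}\vW^k\subset B(0,R)$.

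The potential $\mathbf A_n=\int_0^1\tau\bv(t,x_n+\tau z)\,d\tau\times z$ satisfies $\curl\mathbf A_n=\bv$. Put $\mathbf A_n'=\mathbf A_n-\frac12\bv(t,x_n)\times z=O(|z|^2)$ and
\begin{align*}
\bp_n^0&=\sum_k\varphi_k(t,x_n)\vW^k(z/b)+\curl\Big(\zeta\Big(\frac z{Rb}\Big)\mathbf A_n'\Big),\\
\bp_n&=\xi_n\bp_n^0+(1-\xi_n)\curl\big(\zeta(z/r_n)\mathbf A_n\big),\qquad\bv_\ve=\bv-\sum_n\bp_n .
\end{align*}
The field $\bp_n$ is solenoidal, is supported in $B(x_n,r_n)$, and equals $\bv$ near the hole. It satisfies
\[
|\bp_n|+r_n|\nabla\bp_n|\lesssim1,\qquad|\partial_t\bp_n|\lesssim1+|\dot r_n|/r_n .
\]
So $\bv_\ve$ is admissible, and $\mathcal N(\bv-\bv_\ve)\to0$ by Lemma \ref{control}.

We have $\bp_n=\bp_n^0$ when $r_n=Rb$, and $\|\nabla(\bp_n-\bp_n^0)\|_2^2\lesssim r_n$ otherwise. The second term of $\bp_n^0$ has a bounded gradient and a support of measure $O(b^3)$. By Proposition \ref{rare},
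\begin{equation}\label{grad}
\nabla\bv_\ve=\nabla\bv-\sum_{n,k}\varphi_k(t,x_n)\nabla\big[\vW^k(z/b)\big]+o(1)\quad\text{in }L^2L^2 .
\end{equation}
The squared $L^2(\Omega)$ norm of the double sum is $b\sum_{n,j,k}(\varphi_j\varphi_k)(t,x_n)\int\nabla\vW^j:\nabla\vW^k$, and its support has vanishing measure. As $b\sum_nf(x_n)\to\int_\Omega\beta f$ for $f\in C(\overline\Omega)$, we obtain the bound on $\nabla\bv_\ve$ and \eqref{T2}.

\emph{Step 2: the drag.} For $|y|<\ve/(2b)$ define
\[
\vV_\ve^k(y)=b\sum_n\int_0^T\psi(t)\varphi_k(t,x_n)\,\vu(t,x_n+by)\,dt .
\]
By \eqref{grad} and a change of variables,
\begin{equation}\label{unfold}
\iint\psi\,\nabla\vu:\nabla\bv_\ve=\iint\psi\,\nabla\vU:\nabla\bv-\sum_k\int\nabla\vV^k_\ve:\nabla\vW^k\,dy+o(1).
\end{equation}
Moreover $\|\nabla\vV_\ve^k\|_{L^2}\lesssim b^{1/2}\sum_n\int_0^T\|\nabla\vu\|_{L^2(D_n)}\lesssim1$, with constants independent of $\varsigma$. If $\alpha>3$, then $\|\nabla\vW^k\|_{L^2}\le\varsigma$ and \eqref{T1} follows.

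Let $\alpha=3$. The mean of $\vV^k_\ve$ over its ball of definition is
\[
\iint\beta_\ve\psi\varphi_k\vu+o(1)\to\mathbf q^k:=\iint\beta\psi\varphi_k\vU,
\]
because $\beta_\ve\to\beta$ strongly in $W^{-1,2}(\Omega)$. By the Sobolev--Poincar\'e inequality, along a subsequence $\vV^k_\ve\rightharpoonup\vV^k$ in $W^{1,2}_{\rm loc}(\R^3)$, with $\nabla\vV^k\in L^2$ and $\vV^k-\mathbf q^k\in L^6$. We have $\vV^k=0$ on $K$, and $\Div\vV^k=0$ outside $K$ by Proposition \ref{local}. Hence $\mathbf q^k-\vV^k-\sum_jq^k_j\vw^j\in X_0$. The minimizer $\vw^k$ is orthogonal to $X_0$, so
\[
-\sum_k\int_{\R^3}\nabla\vV^k:\nabla\vw^k=\sum_{j,k}\mathbb M_{kj}q_j^k=\iint\psi\beta\,\mathbb M\vU\cdot\bv .
\]
Replacing $\vw^k$ by $\vW^k$ costs at most $C\varsigma$. The subsequence may be extracted from one that realizes the upper limit, so \eqref{unfold} gives \eqref{T1}.
\end{proof}

\begin{lemma}\label{momentum}
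For every solenoidal $\bv\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{F3}
\lim_{\ve\to0}\iint\vr\vu\otimes\vu:\nabla\bv=\mu_0\int_0^T\fa(\vU,\bv)-\iint\big(\br\vU\cdot\partial_t\bv+\mathcal R\nabla G\cdot\bv\big)-\br\int_\Omega\vu_0\cdot\bv(0).
\end{equation}
For every solenoidal $\bv\in C_c^\infty(\Omega;\R^3)$,
\begin{equation}\label{F4}
\int_\Omega\vr\vu\cdot\bv\to\br\int_\Omega\vU\cdot\bv\quad\text{strongly in }L^2(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Use $\bv_\ve$ in \eqref{mom}. Since it is solenoidal and vanishes on $\partial\Omega_\ve$, the pressure drops out, $\vr/\delta$ may be replaced by $\vr^{(1)}$ in the gravity term, and
\begin{equation}\label{visc}
\int_\Omega\vS(\vt,\nabla\vu):\nabla\bv_\ve=\mu_0\int_\Omega\nabla\vu:\nabla\bv_\ve+O\big(\|\nabla\vu\|_2\|(\vt-\bt)\nabla\bv_\ve\|_2\big).
\end{equation}
The error tends to zero in $L^1(0,T)$. In all other terms, replacing $\bv_\ve$ by $\bv$ costs $O(\mathcal N(\bv-\bv_\ve))$. So \eqref{T1} gives \eqref{F3} up to an error $C\varsigma$, and $\varsigma$ is arbitrary.

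If $\bv$ does not depend on time, the same estimates show that $\int_\Omega\vr\vu\cdot\bv_\ve$ is bounded in $W^{1,1}(0,T)$, hence precompact in $L^2(0,T)$. It differs from $\int_\Omega\vr\vu\cdot\bv$ by a uniformly vanishing quantity. This proves \eqref{F4}.
\end{proof}

\subsection{Acoustic equation and Boussinesq relation}
Put
\[
a_1=p_\vr-\frac{p_\vt s_\vr}{s_\vt}>0,\qquad a_2=\frac{p_\vt}{\br s_\vt},\qquad\Pi_\ve=a_1\vr^{(1)}+a_2\Sigma_\ve-\br G .
\]
By \eqref{B4}, $\Pi_\ve=p^{(1)}-\br G+O(\delta)$ in $L^\infty L^1$.

\begin{lemma}\label{acoustic}
There are linear maps $\bv\mapsto\widetilde\bv_\ve$ on $C_c^\infty(\Omega;\R^3)$ such that, uniformly for $\|\bv\|_{C^1}\le1$,
\[
\|\widetilde\bv_\ve-\bv\|_5\to0,\qquad\delta\frac d{dt}\int_\Omega\vr\vu\cdot\widetilde\bv_\ve-\int_\Omega\Pi_\ve\Div\bv\to0\quad\text{in }L^1(0,T).
\]
In particular, $p_\vr\mathcal R+p_\vt\Theta-\br G$ depends only on $t$.
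\end{lemma}

\begin{proof}
With $\rho=\ve^{5/4}$, set
\[
\widetilde\bv_\ve=\bv-\sum_n\Big(\curl\big(\tfrac12\zeta(z/\rho)\,\bv(x_n)\times z\big)+\zeta(z/\rho)\big(\bv-\bv(x_n)\big)\Big).
\]
This field vanishes near the holes. The difference $\widetilde\bv_\ve-\bv$ and its divergence are bounded, and they are supported in a set of measure $O(\ve^{3/4})$. Also $|\nabla\widetilde\bv_\ve|\lesssim1/\rho$. By \eqref{mom},
\[
\delta\frac d{dt}\int_\Omega\vr\vu\cdot\widetilde\bv_\ve=\int_\Omega p^{(1)}\Div\widetilde\bv_\ve+\vr\nabla G\cdot\widetilde\bv_\ve+\delta(\vr\vu\otimes\vu-\vS):\nabla\widetilde\bv_\ve .
\]
The last term is $O(\delta/\rho)=o(1)$ in $L^1(0,T)$. In the first two terms we may replace $\widetilde\bv_\ve$ by $\bv$, because $[p^{(1)}]_\ess$ is bounded in $L^\infty L^2$, $[p^{(1)}]_\res=O(\delta)$ in $L^\infty L^1$, and $\vr\to\br$ in $L^\infty L^{5/3}$. An integration by parts in the gravity term proves the first claim. Testing in time and using \eqref{B4} proves the second.
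\end{proof}

\section{Convergence}\label{S6}

\begin{lemma}\label{convective}
For every solenoidal $\bv\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\[
\iint\vr\vu\otimes\vu:\nabla\bv\to\br\iint\vU\otimes\vU:\nabla\bv .
\]
\end{lemma}

\begin{proof}
Since $\vr|\vu|^2$ is bounded in $L^\infty L^1$, we may assume that $\bv$ is supported in $(0,T)\times Q$ with $Q\subset\Omega$ compact. Let $j$ be a spatial mollifier of radius $\varsigma<\operatorname{dist}(Q,\partial\Omega)$. Put $\vm=j*(\vr\vu)$ and $\pi=j*\Pi_\ve$; for fixed $\varsigma$ they are bounded in $L^\infty(0,T;C^1(Q))$. We have $\vr\to\br$ in $L^\infty L^{5/3}$ and $\|\vu-j*\vu\|_{L^2L^2}\lesssim\varsigma$. It therefore suffices to prove, for fixed $\varsigma$, that
\begin{equation}\label{mm}
\iint\vm\otimes\vm:\nabla\bv\to\br^2\iint(j*\vU)\otimes(j*\vU):\nabla\bv .
\end{equation}
As $\bv$ is solenoidal, the left-hand side equals $-\iint\bv\cdot(\curl\vm\times\vm+\vm\Div\vm)$. For $x\in Q$, each component of $\curl\vm(t,x)$ is $\vr\vu$ tested against a solenoidal field. By \eqref{F4} and dominated convergence, $\curl\vm$ converges strongly in $L^2((0,T)\times Q)$. Since $\Div(j*\vU)=0$, it remains to show that $\iint\bv\cdot\vm\Div\vm\to0$.

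Define $\widetilde m_k(t,x)$ by testing $\vr\vu$ against the modification of $j(x-\cdot)\mathbf e_k$ given by Lemma \ref{acoustic}. Then $\widetilde\vm-\vm\to0$ uniformly. By that lemma, \eqref{F1} and \eqref{F2}, uniformly in $x\in Q$,
\[
\delta\partial_t\widetilde\vm+\nabla\pi\to0\ \text{ in }L^1(0,T),\qquad\delta\partial_t\pi+a_1\Div\vm=O(\delta)\ \text{ as measures on }(0,T).
\]
Integrating by parts in time for each $x$, we get
\[
a_1\iint\bv\cdot\vm\Div\vm=\delta\iint\pi\,\partial_t(\bv\cdot\widetilde\vm)+o(1)=-\frac12\iint\bv\cdot\nabla(\pi^2)+o(1)=o(1).
\]
This proves \eqref{mm}.
\end{proof}

\begin{proposition}\label{weaklimit}
The pair $[\vU,\Theta]$ is a weak solution of \eqref{OB}, \eqref{OBdata}.
\end{proposition}

\begin{proof}
\emph{Passage to the limit in the entropy equation.} For $\phi\in C^1(\overline\Omega)$, the function $\int_\Omega\Sigma_\ve\phi$ is bounded in $BV(0,T)$ by \eqref{F2}. With \eqref{B3} and \eqref{Sigma}, we infer that $\int_\Omega[\Sigma_\ve]_\ess\phi\to\int_\Omega\Sigma\phi$ in $L^2(0,T)$. The embedding $L^2\subset W^{-1,2}$ is compact, so $[\Sigma_\ve]_\ess\to\Sigma$ strongly in $L^2W^{-1,2}$. Hence $\Sigma_\ve\vu\to\Sigma\vU$ against smooth functions on $[0,T]\times\overline\Omega$.

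The coefficient $[\kappa/\vt]_\ess$ is bounded and tends to $\kappa_0/\bt$ in measure. So the heat flux converges by \eqref{B2} and \eqref{B3}, while $\sigma_\ve/\delta\to0$. For $\phi\in C_c^\infty([0,T)\times\overline\Omega)$ we obtain
\begin{equation}\label{limS}
\iint\Sigma(\partial_t\phi+\vU\cdot\nabla\phi)-\frac{\kappa_0}{\bt}\nabla\Theta\cdot\nabla\phi=-\br\int_\Omega\big(s_\vr\vr^{(1)}_0+s_\vt\vt_0^{(1)}\big)\phi(0).
\end{equation}

\emph{The Boussinesq relation.} By \eqref{limS} and \eqref{data}, $\Sigma$ has zero mean for a.e.\ $t$. So do $\mathcal R$ and $G$, and hence also $\Theta$. Lemma \ref{acoustic} therefore gives
\begin{equation}\label{bous}
\mathcal R=-A\Theta+\frac{\br}{p_\vr}G,\qquad\Sigma=\frac{\br c_p}{\bt}\Theta-AG .
\end{equation}
Inserting this into \eqref{limS} yields \eqref{W2}, with $\Theta_0$ as in \eqref{OBdata}.

\emph{Passage to the limit in the momentum equation.} By \eqref{bous}, $\mathcal R\nabla G$ differs from $-A\Theta\nabla G$ by a gradient. Thus \eqref{F3} and Lemma \ref{convective} give \eqref{W1}.
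\end{proof}

\begin{proposition}\label{energy}
If the data are well prepared, then \eqref{EI} holds. If moreover equality holds in \eqref{EI} for a.e.\ $\tau<T^*$, then $[\vu,\Theta_\ve]\to[\vU,\Theta]$ in $L^2((0,T^*)\times\Omega)$.
\end{proposition}

\begin{proof}
Let $\psi\in C^\infty[0,T]$ be nonincreasing, with $\psi(0)=1$ and $\psi(T)=0$. By \eqref{balance},
\begin{equation}\label{weighted}
\int_0^T|\psi'|\,\mathcal E_\ve+\iint\psi\Big(\frac{\bt}\vt\vS:\nabla\vu+\frac{\bt\kappa}{\vt^2}|\nabla\vt^{(1)}|^2\Big)\le\mathcal E_\ve(0).
\end{equation}

\emph{The energy.} By Gibbs' relation, the quadratic part of $\mathcal H$ at $(\br,\bt)$ is
\[
\mathcal Q(X_1,X_2)=\frac{p_\vr}{2\br}X_1^2+\frac{\br s_\vt}2X_2^2 .
\]
Relation \eqref{bous} gives $\mathcal Q(\mathcal R,\Theta)-\mathcal RG=\frac{\br c_p}{2\bt}\Theta^2-\frac{\br}{2p_\vr}G^2$, and by \eqref{well} the same identity holds for the data. With $c_G=\frac{\br}{2p_\vr}\|G\|_2^2$, we find $\mathcal E_\ve(0)\to E(\vU_0,\Theta_0)-c_G$.

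Let $I_\ve$ be the indicator function of the part of the fluid where $|\vr-\br|+|\vt-\bt|\le\sqrt\delta$. Then $\|1-I_\ve\|_{L^\infty L^1}\to0$, the pair $I_\ve[\vr^{(1)},\vt^{(1)}]$ converges weakly to $[\mathcal R,\Theta]$ in $L^2L^2$, and
\[
\delta^{-2}\mathcal H\ge(1-o(1))\,\mathcal Q(I_\ve\vr^{(1)},I_\ve\vt^{(1)}).
\]
Thus $\liminf\int_0^T|\psi'|\mathcal E_\ve\ge\int_0^T|\psi'|E(\vU,\Theta)-c_G$.

\emph{The dissipation.} The thermal term is lower semicontinuous, because $[\sqrt\kappa/\vt]_\ess\nabla\Theta_\ve\rightharpoonup(\sqrt{\kappa_0}/\bt)\nabla\Theta$ in $L^2L^2$. For the viscous term, take $\bv$ and $\bv_\ve$ as in Lemma \ref{test}. Since $\vS(\vt,\cdot)$ defines a nonnegative quadratic form,
\[
\frac{\bt}\vt\vS(\vt,\nabla\vu):\nabla\vu\ge2\,\vS(\vt,\nabla\vu):\nabla\bv_\ve-\frac\vt{\bt}\vS(\vt,\nabla\bv_\ve):\nabla\bv_\ve .
\]
Replacing $\vt$ by $\bt$ in the last term costs $C(|\vt-\bt|+|\vt-\bt|^2)|\nabla\bv_\ve|^2$. This tends to zero in $L^1L^1$, because $\|(\vt-\bt)\nabla\bv_\ve\|_{L^2L^2}\to0$. Using \eqref{visc}, \eqref{T1} and \eqref{T2}, and letting $\varsigma\to0$, we get
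\[
\liminf_{\ve\to0}\iint\psi\frac{\bt}\vt\vS:\nabla\vu\ge\mu_0\int_0^T\psi\big(2\fa(\vU,\bv)-\fa(\bv,\bv)\big).
\]
Now let $\bv\to\vU$ in $L^2W_0^{1,2}$. Altogether, \eqref{weighted} gives
\[
\int_0^T\big(|\psi'|E(\vU,\Theta)+\psi D(\vU,\Theta)\big)\le E(\vU_0,\Theta_0)
\]
for all such $\psi$, which is \eqref{EI}.

\emph{The case of equality.} Choose $\psi$ with $\psi'<0$ on $(0,T^*)$ and $\psi=0$ on $[T^*,T]$. Then each lower semicontinuous term above must converge to its lower bound. Hence $\sqrt\vr\vu\to\sqrt{\br}\,\vU$ and $I_\ve\Theta_\ve\to\Theta$ in $L^2$ with the weight $|\psi'|$. By the $L^\infty L^2$ bounds, the weight can be removed on $(0,T^*)$. Finally, $(\sqrt\vr-\sqrt{\br})\vu$ and $(1-I_\ve)\Theta_\ve$ tend to zero in $L^2L^2$, since $\vu$ and $\Theta_\ve$ are bounded in $L^2L^6$.
\end{proof}

\section{Weak--strong uniqueness}\label{S7}

The following is the classical argument of Prodi and Serrin; see \cite{BC} for the case $\mathbb M=0$.

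\begin{lemma}\label{ws}
A finite energy weak solution $[\vU,\Theta]$ coincides on $(0,T^*)$ with any strong solution $[\vV,\Lambda]$ that has the same initial data.
\end{lemma}

\begin{proof}
The strong solution belongs to $L^\infty(0,T^*;W^{1,2})$ and satisfies \eqref{EI} with equality. By density it may be used as a test function in \eqref{W1} and \eqref{W2}, and its own equations may be tested with $[\vU,\Theta]$. Combine these identities with the two energy relations. The buoyancy terms cancel, and $\mathbf y=\vU-\vV$, $y_0=\Theta-\Lambda$ satisfy, for a.e.\ $\tau<T^*$,
\[
E(\mathbf y,y_0)(\tau)+\int_0^\tau D(\mathbf y,y_0)\le-\br\int_0^\tau\!\!\int_\Omega\Big((\mathbf y\cdot\nabla\vV)\cdot\mathbf y+\frac{c_p}{\bt}y_0\,\mathbf y\cdot\nabla\Lambda\Big).
\]
The inner integral is at most $C(\|\nabla\vV\|_3+\|\nabla\Lambda\|_3)E(\mathbf y,y_0)^{1/2}\|\nabla\mathbf y\|_2$. Since $\beta\mathbb M\ge0$, we have $D(\mathbf y,y_0)\ge\mu_0\|\nabla\mathbf y\|_2^2$. Also $\|\nabla\vV\|_3+\|\nabla\Lambda\|_3\in L^2(0,T^*)$. Young's and Gronwall's inequalities give $E(\mathbf y,y_0)=0$.
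\end{proof}

\subsection{Proof of Theorem \ref{main}}
The convergences in (a) were obtained in Section \ref{S3}, and Proposition \ref{weaklimit} identifies the limit. Part (b) is the first statement of Proposition \ref{energy}. In the situation of (c), Lemma \ref{ws} shows that $[\vU,\Theta]$ is the strong solution on $(0,T^*)$. It therefore satisfies \eqref{EI} with equality there, and Proposition \ref{energy} gives the strong convergence. If $\alpha>3$ or $\beta_\ve$ converges weakly-$*$, the target system does not depend on the subsequence, so the whole family converges on $(0,T^*)$. \qed

\begin{thebibliography}{99}

\bibitem{All} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II}, Arch. Ration. Mech. Anal. 113 (1990), 209--259 and 261--298.

\bibitem{BC} D.~Basari\'c, N.~Chaudhuri, \emph{Low Mach number limit on perforated domains for the evolutionary Navier--Stokes--Fourier system}, Nonlinearity 37 (2024), 065008; arXiv:2303.10074.

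\bibitem{BFO} P.~Bella, E.~Feireisl, F.~Oschmann, \emph{$\Gamma$-convergence for nearly incompressible fluids}, J. Math. Phys. 64 (2023); arXiv:2212.06729.

\bibitem{BLMO} P.~Bella, F.~Lemming, R.~Marziani, F.~Oschmann, \emph{Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains}, arXiv:2505.11213.

\bibitem{BO} P.~Bella, F.~Oschmann, \emph{Homogenization and low Mach number limit of compressible Navier--Stokes equations in critically perforated domains}, J. Math. Fluid Mech. 24 (2022); arXiv:2104.05578.

\bibitem{CDGO} D.~Cioranescu, A.~Damlamian, G.~Griso, D.~Onofrei, \emph{The periodic unfolding method for perforated domains and Neumann sieve models}, J. Math. Pures Appl. 89 (2008), 248--277.

\bibitem{CDK} G.~Csat\'o, B.~Dacorogna, O.~Kneuss, \emph{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

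\bibitem{FNN} E.~Feireisl, Y.~Namlyeyeva, \v S.~Ne\v casov\'a, \emph{Homogenization of the evolutionary Navier--Stokes system}, Manuscripta Math. 149 (2016), 251--274.

\bibitem{FN} E.~Feireisl, A.~Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FGS} J.~Frehse, S.~Goj, M.~Steinhauer, \emph{$L^p$-estimates for the Navier--Stokes equations for steady compressible flow}, Manuscripta Math. 116 (2005), 265--275.

\bibitem{Gal} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Lio} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LM1} P.-L.~Lions, N.~Masmoudi, \emph{Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl. 77 (1998), 585--627.

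\bibitem{LM2} P.-L.~Lions, N.~Masmoudi, \emph{Une approche locale de la limite incompressible}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 387--392.

\bibitem{LP} Y.~Lu, M.~Pokorn\'y, \emph{Homogenization of stationary Navier--Stokes--Fourier system in domains with tiny holes}, J. Differential Equations 278 (2021), 463--492.

\bibitem{OP} F.~Oschmann, M.~Pokorn\'y, \emph{Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$}, J. Differential Equations 377 (2023), 271--296.

\bibitem{OW} F.~Oschmann, F.~Wendt, \emph{Homogenization of a relaxed compressible viscous two-phase fluid model in a domain with very tiny holes}, arXiv:2608.17560.

\end{thebibliography}

\end{document}
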